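\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[A short proof of modified scattering]{A Short Proof of Modified Scattering for Infinite-Rank Hartree--Fock Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kawamoto, Lee, Yang, and You on global existence, decay, and modified scattering for the Coulomb Hartree--Fock equation in dimensions $d\ge2$, for small density matrices of arbitrary rank. After a lens transform, the equation for the half-density differs from the resonant equation by a linear term with an exponentially decaying coefficient. One Gr\"onwall comparison of the two equations in $L^2$ then yields both the sharp decay of the density and the asymptotic resonant solution. For data of size $\epsilon$, the argument also improves the rate of convergence in trace norm to $t^{-1+C\epsilon}$.
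\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hartree--Fock equations}
In the Hartree--Fock approximation, a system of fermions is described by a nonnegative trace-class operator $\gamma(t)$ on $L^2(\RR^d)$ that evolves according to
\begin{equation}\label{eq:HF}
  \ii\partial_t\gamma=\Bigl[-\frac12\Delta+B_\gamma,\,\gamma\Bigr],
  \qquad B_A:=V*\rho_A-\mathsf X_A .
\end{equation}
If $A$ has kernel $A(x,y)$, then $\rho_A(x)=A(x,x)$ is its density, and $\mathsf X_A$ is the operator with kernel $V(x-y)A(x,y)$. Throughout, $d\ge2$ and $V(x)=|x|^{-1}$. Slater determinants correspond to projections of finite rank, whereas states at positive temperature have infinite rank. The rank is unrestricted in what follows.

\subsection{Previous results}
The study of the Cauchy problem goes back to \cite{Bove,Chadam}. For finitely many orbitals, Wada treated short-range interactions in \cite{Wada99} and the Coulomb interaction in \cite{Wada02}; see also Ikeda \cite{Ikeda}. In infinite rank and without the operator $\mathsf X_\gamma$, linear scattering for short-range interactions is due to Pusateri and Sigal \cite{PS}. Modified scattering was obtained by Nguyen and You \cite{NY} for the three-dimensional Hartree equation, and by Kawamoto, Lee, Yang, and You \cite{KLYY-KS} for Kohn--Sham equations.

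The last four authors then proved modified scattering for \eqref{eq:HF} itself in \cite{KLYY}. Their proof, the only one we know of, follows the space-time resonance method of Kato and Pusateri \cite{KP}. The aim of this paper is to give a simpler one.

\subsection{Modified scattering and resonant dynamics}
A dispersing solution fills a region of diameter about $t$, so its Coulomb field has size $t^{-1}$ and is not integrable in time. For the scalar Hartree equation, the cumulative effect is an explicit logarithmic phase. This has been shown on the Fourier side \cite{HN,KP} and, more recently, in physical space \cite{PX,Xie}.

When exchange is present, the phase is replaced by the flow of the resonant equation
\begin{equation}\label{eq:res}
  \ii\partial_\tau G=[B_G,G],
\end{equation}
which acts in the momentum variable on the time scale $\log t$. This flow preserves $\rho_G$, but $\mathsf X_G$ changes along it. The asymptotic solution therefore has to be constructed and cannot simply be written down.

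\subsection{Main results}
The notation in the following statement is collected in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $V(x)=|x|^{-1}$, and $\sigma=\lfloor d/2\rfloor+1$. There are constants $\epsilon_*,C_*>0$, determined by $d$ and satisfying $C_*\epsilon_*\le1/4$, such that the following holds for every $\gamma_0\ge0$ with
\[
  \epsilon:=\|\langle\nabla\rangle^\sigma\gamma_0\langle\nabla\rangle^\sigma\|_{\fS^1}
  +\|\langle x\rangle^\sigma\gamma_0\langle x\rangle^\sigma\|_{\fS^1}\le\epsilon_* .
\]
\begin{enumerate}
\item[(i)] Exactly one solution $\gamma\in C([0,\infty);\fS^{\sigma,1})$ of \eqref{eq:HF} satisfies $\gamma(0)=\gamma_0$. This solution is nonnegative, and
\[
  \gamma\in C^1([0,\infty);\fS^1),\qquad
  |\mathrm J(t)|^\sigma\gamma(t)|\mathrm J(t)|^\sigma\in C([0,\infty);\fS^1).
\]
\item[(ii)] For $1\le p\le\infty$ and $t\ge0$, we have $\|\rho_\gamma(t)\|_{L^p}\lesssim\epsilon\langle t\rangle^{-d(1-1/p)}$.
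\item[(iii)] There is a nonnegative $\Gamma\in C^1([0,\infty);\fS^1)$ for which $G=\mathfrak F(\Gamma)$ solves \eqref{eq:res} in $\fS^1$ and
\begin{equation}\label{eq:scattering}
  \bigl\|\gamma(t)-\ee^{\ii t\Delta/2}\Gamma(\log t)\ee^{-\ii t\Delta/2}\bigr\|_{\fS^1}
  \lesssim\epsilon\,t^{-1+C_*\epsilon},\qquad t\ge1 .
\end{equation}
For all $\tau\ge0$, it satisfies $\rho_{G(\tau)}=\rho_{G(0)}\in L^1\cap L^\infty$ and $\Tr\Gamma(\tau)=\Tr\gamma_0$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem~\ref{thm:main} contains the main theorem of \cite{KLYY}, Theorem~1.1 there, with $\Gamma_*=\Gamma(0)$ and $\delta=1/4$. The error in that theorem is $O(\epsilon t^{-3\delta})$, and its proof gives $3\delta=(\sigma-d/2)/8\le1/8$. Rates like \eqref{eq:scattering} are familiar for scalar equations; see \cite{IT}.
\item We use only that $V$ is real, even, homogeneous of degree $-1$, and in $L^1+L^\infty$. In particular, $V=c|x|^{-1}$ is allowed for any $c\in\RR$, with constants depending on $c$.
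\item It is also shown in \cite{KLYY} that linear scattering fails when the rank is at least two. We do not revisit that separate result.
\end{enumerate}
\end{remark}

\subsection{Half-density formulation}
As in \cite{KLYY-KS,KLYY}, we write $\gamma=\kappa\kappa^*$ with $\kappa$ Hilbert--Schmidt. A Hilbert--Schmidt operator $f$ is identified with the function $x\mapsto f(x,\cdot)$, which takes values in $\fh:=L^2(\RR^d)$. We write $|f|$ for the scalar function $x\mapsto\|f(x)\|_\fh$, so that $\rho_{ff^*}=|f|^2$. Put $\cT(f,g,h):=B_{fg^*}h$, that is,
\begin{equation}\label{eq:T}
  \cT(f,g,h)(x)=\int_{\RR^d}V(x-z)\Bigl(\langle g(z),f(z)\rangle_\fh\,h(x)-\langle g(z),f(x)\rangle_\fh\,h(z)\Bigr)\dd z ,
\end{equation}
and let $F(f):=\cT(f,f,f)$. Then $\kappa\kappa^*$ solves \eqref{eq:HF} if
\begin{equation}\label{eq:kappa}
  \ii\partial_t\kappa=-\frac12\Delta\kappa+F(\kappa),
\end{equation}
and $vv^*$ solves \eqref{eq:res} if
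\begin{equation}\label{eq:v}
  \ii\partial_\tau v=F(v).
\end{equation}

We now introduce the harmonic oscillator and the lens transform,
\[
  \cH:=\frac12\bigl(-\Delta+|x|^2\bigr),\qquad
  (\cL_tf)(x):=\langle t\rangle^{-d/2}\,\ee^{\ii t|x|^2/(2\langle t\rangle^2)}f\bigl(x/\langle t\rangle\bigr).
\]
The substitution $\kappa(t)=\cL_tw(\tau)$, $t=\sinh\tau$, leaves the initial datum unchanged and turns \eqref{eq:kappa} into
\begin{equation}\label{eq:w}
  \ii\partial_\tau w=(\sech\tau)\,\cH w+F(w).
\end{equation}
This is verified in Section~\ref{sec:proof-main}. We study \eqref{eq:w} in the spaces of $\fh$-valued functions $\Sigma:=D(\cH^{\sigma/2})$ and $X:=L^2\cap L^\infty$, with norms
\[
  \|f\|_\Sigma:=\|\cH^{\sigma/2}f\|_2,\qquad \|f\|_X:=\|f\|_2+\|f\|_\infty .
\]
Theorem~\ref{thm:main} will be deduced from the next statement.

\begin{theorem}\label{thm:half}
Suppose that $\epsilon_0:=\|\kappa_0\|_\Sigma$ is small enough, depending on $d$. Then there is a number $L\in[0,1/4]$ with $L\lesssim\epsilon_0^2$ for which the following holds. Equation \eqref{eq:w} has a solution $w\in C([0,\infty);\Sigma)\cap C^1([0,\infty);L^2)$ with $w(0)=\kappa_0$, and \eqref{eq:v} has a solution $v\in C^1([0,\infty);L^2)$, such that for all $\tau\ge0$,
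\begin{gather*}
  \|w(\tau)\|_X+\|v(\tau)\|_X\lesssim\epsilon_0,\qquad
  \|w(\tau)\|_\Sigma\le\epsilon_0\ee^{L\tau},\\
  |v(\tau)|=|v(0)|\ \text{ a.e.},\qquad
  \|v(\tau)\|_2=\|w(\tau)\|_2=\|\kappa_0\|_2,\\
  \|w(\tau)-v(\tau)\|_2\le4\epsilon_0\ee^{-(1-L)\tau}.
\end{gather*}
\end{theorem}

\subsection{Strategy of proof}
Equations \eqref{eq:v} and \eqref{eq:w} differ only by the linear term $(\sech\tau)\cH w$. While $w$ is small in $X$, its $\Sigma$ norm grows at most like $\ee^{L\tau}$ with $L$ small, so this term is $O(\epsilon_0\ee^{-(1-L)\tau})$ in $L^2$. Let $v_b$ be the solution of \eqref{eq:v} that agrees with $w$ at time $b$. Gr\"onwall's inequality, run backward from $b$, gives
\[
  \|w(a)-v_b(a)\|_2\le4\epsilon_0\ee^{-(1-L)a},\qquad 0\le a\le b .
\]
We use this estimate twice. When $b\le a+1$, interpolation turns it into a bound in $X$. Since $|v_b|$ does not depend on time, the increments of $\|w\|_X$ over unit intervals are then summable, which closes the bootstrap. When $b\to\infty$, the same estimate shows that $v_b$ converges, and the limit is the asymptotic solution.

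Several steps of \cite{KLYY} are thereby avoided: the stationary phase estimate, the Fourier-side extraction of the resonant term, the Hardy--Littlewood--Sobolev estimate of the cubic remainder, the operator-valued propagator, and the final-state contraction. Short times need no separate treatment, and one energy estimate controls both derivatives and weights. Apart from textbook facts, the only result we quote is the norm equivalence \eqref{eq:equiv}.

The ingredients have precedents. The half-density equation, the pointwise bound \eqref{eq:pointwise}, the conservation of $|v|$, and the uniqueness argument at the end come from \cite{KLYY}. The lens transform is classical \cite{Niederer,Tao}; see \cite{CM} for its use in the long-range case. The related pseudo-conformal variables appear in \cite{LS,KLYY-KS,PX}. Matching resonant solutions to the true solution at later and later times is a device of Hani, Pausader, Tzvetkov, and Visciglia \cite{HPTV}. Xie \cite{Xie} bounds the $L^3$ norm of a rescaled scalar solution by summing interpolated increments of its density. The frequency cutoff in Lemma~\ref{lem:T} is the usual argument of nonlinear interpolation \cite{Tartar}. Our contribution is to arrange these ideas so that a single comparison, with a linear error term, proves both decay and scattering for \eqref{eq:HF}.

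\subsection{Notation}\label{sec:notation}
Implicit constants depend only on $d$, and $\langle t\rangle=(1+t^2)^{1/2}$. The Schatten classes are denoted by $\fS^p$, and $\mathcal F$ is the Fourier transform, with kernel $\ee^{-\ii\xi\cdot x}$. We set
\begin{gather*}
  \|A\|_{\fS^{\sigma,1}}:=\|\langle\nabla\rangle^\sigma A\langle\nabla\rangle^\sigma\|_{\fS^1},\qquad
  \mathfrak F(A):=\mathcal FA\mathcal F^{-1},\\
  |\mathrm J(t)|^\sigma:=\ee^{\ii t\Delta/2}|x|^\sigma\ee^{-\ii t\Delta/2}.
\end{gather*}
Inner products are antilinear in the first slot. For $\fh$-valued functions, $\|f\|_p$ is the $L^p$ norm of $|f|$, and $\|f\|_{H^\sigma}:=\|\langle\nabla\rangle^\sigma f\|_2$. Operators act on such functions in the variable $x$, that is, by composition on the left. Thus $\|f\|_2=\|f\|_{\fS^2}$ and $\|fg^*\|_{\fS^1}\le\|f\|_2\|g\|_2$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the nonlinear estimates and the local theory. The comparison estimate and the bootstrap are in Section~\ref{sec:decay}. Both theorems are proved in Section~\ref{sec:scattering}.

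\section{Preliminaries}\label{sec:prelim}

\subsection{Some lemmas}
We use the standard description of the domain of $\cH^{\sigma/2}$ \cite[Lemma~2.4]{YZ}:
\begin{equation}\label{eq:equiv}
  \|f\|_\Sigma\simeq\|\langle\nabla\rangle^\sigma f\|_2+\|\langle x\rangle^\sigma f\|_2 ,
\end{equation}
where each side is finite when the other is. The $\fh$-valued case follows from the scalar one by summing squares over an orthonormal basis of $\fh$. Since $\cH\ge d/2\ge1$ and $\sigma\ge2$, we have $\|f\|_2\le\|\cH f\|_2\le\|f\|_\Sigma$.

Since $\sigma>d/2$, the Cauchy--Schwarz inequality gives
\[
  \|f\|_\infty\lesssim\|\mathcal Ff\|_1\lesssim N^{d/2}\|f\|_2+N^{d/2-\sigma}\|f\|_{H^\sigma},\qquad N>0 .
\]
Hence functions in $H^\sigma$ are continuous, and optimizing in $N$ yields
\begin{equation}\label{eq:interp}
  \|f\|_X\lesssim\|f\|_2^{\beta}\|f\|_{H^\sigma}^{1-\beta}\lesssim\|f\|_2^{\beta}\|f\|_{\Sigma}^{1-\beta},
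  \qquad \beta:=1-\frac d{2\sigma}\in\Bigl(0,\frac12\Bigr].
\end{equation}

\begin{lemma}[Lens transform]\label{lem:lens}
For $t\in\RR$ and $f\in X$,
\begin{equation}\label{eq:lens}
  \ee^{\ii t\Delta/2}=\cL_t\,\ee^{-\ii(\arctan t)\cH},\qquad
  F(\cL_tf)=\langle t\rangle^{-1}\cL_tF(f).
\end{equation}
Moreover, $\mathfrak F(A)=\ee^{-\ii\pi\cH/2}A\,\ee^{\ii\pi\cH/2}$ for every bounded operator $A$.
\end{lemma}

\begin{proof}
The operator $\cL_t$ is unitary and $\cL_0=I$. For smooth $u(t,x)$, the chain rule gives
\[
  \Bigl(\ii\partial_t+\frac12\Delta\Bigr)\cL_tu=\cL_t\bigl(\ii\partial_t-\langle t\rangle^{-2}\cH\bigr)u .
\]
So the first identity holds on Hermite functions, and hence on $L^2$. For the second, note from \eqref{eq:T} that $F$ commutes with multiplication by scalar functions of modulus one. The dilation produces the factor $\langle t\rangle^{-1}$ because $V$ has degree $-1$. Finally, on the Hermite function with multi-index $\alpha$, both $\mathcal F$ and $\ee^{-\ii\pi\cH/2}$ act as $(-\ii)^{|\alpha|}$ times a constant independent of $\alpha$.
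\end{proof}

\begin{lemma}[Trilinear estimates]\label{lem:T}
Whenever $\{j,k,l\}=\{1,2,3\}$,
\begin{equation}\label{eq:T-L2}
  \|\cT(f_1,f_2,f_3)\|_2\lesssim\|f_j\|_2\|f_k\|_X\|f_l\|_X .
\end{equation}
For $Y=H^\sigma$ and for $Y=\Sigma$,
\begin{equation}\label{eq:T-tame}
  \|\cT(f_1,f_2,f_3)\|_Y\lesssim\sum_{j=1}^3\|f_j\|_Y\prod_{k\ne j}\|f_k\|_X .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:T},
\begin{equation}\label{eq:pointwise}
  |\cT(f_1,f_2,f_3)|\le\bigl(|V|*(|f_1||f_2|)\bigr)|f_3|+\bigl(|V|*(|f_2||f_3|)\bigr)|f_1| .
\end{equation}
Since $d\ge2$, we have $V\in L^1+L^\infty$. For scalar functions $a,b,c$, Young's and H\"older's inequalities therefore give
\[
  \|(|V|*(ab))\,c\|_2\lesssim\|a\|_2\|b\|_2\|c\|_2
  +\min\bigl\{\|a\|_\infty\|b\|_\infty\|c\|_2,\ \|a\|_2\|b\|_\infty\|c\|_\infty\bigr\}.
\]
As $a$ and $b$ may be exchanged, this proves \eqref{eq:T-L2}. Multiplying \eqref{eq:pointwise} by $\langle x\rangle^\sigma$ and absorbing the weight into $c$, we also bound $\|\langle x\rangle^\sigma\cT(f_1,f_2,f_3)\|_2$ by the right side of \eqref{eq:T-tame} with $Y=\Sigma$. In view of \eqref{eq:equiv}, only the case $Y=H^\sigma$ remains.

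Fix $\chi\in C_c^\infty(\RR^d;[0,1])$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_N$ and $Q_N$ be the Fourier multipliers with symbols $\chi(\xi/N)$ and $\mathbf 1_{\{|\xi|>N\}}$. Then $\|f-P_Nf\|_2\le\|Q_Nf\|_2$. The convolution kernel of $P_N$ has $L^1$ norm independent of $N$, so $\|P_Nf\|_X\lesssim\|f\|_X$. Products add Fourier supports, and convolution with $V$ does not enlarge them, so $Q_{6N}\cT(P_Nf_1,P_Nf_2,P_Nf_3)=0$. Changing one argument at a time and using \eqref{eq:T-L2}, we obtain
\begin{align*}
  \|Q_{6N}\cT(f_1,f_2,f_3)\|_2
  &\le\|\cT(f_1,f_2,f_3)-\cT(P_Nf_1,P_Nf_2,P_Nf_3)\|_2\\
  &\lesssim\sum_{j=1}^3\|Q_Nf_j\|_2\prod_{k\ne j}\|f_k\|_X .
\end{align*}
Now take the norm in $L^2((0,\infty),N^{2\sigma-1}\dd N)$ and use
\[
  \int_0^\infty\|Q_Nf\|_2^2\,N^{2\sigma-1}\,\dd N=\frac1{2\sigma}\bigl\||\nabla|^\sigma f\bigr\|_2^2 .
\]
Together with \eqref{eq:T-L2}, this gives \eqref{eq:T-tame} for $Y=H^\sigma$.
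\end{proof}

By Lemma~\ref{lem:T} and \eqref{eq:interp}, $F$ is Lipschitz on bounded subsets of $\Sigma$, and there is a constant $K=K(d)$ such that
\begin{equation}\label{eq:F}
  \|F(f)-F(g)\|_2\le Kr^2\|f-g\|_2,\qquad \|F(f)\|_\Sigma\le Kr^2\|f\|_\Sigma
\end{equation}
whenever $\|f\|_X,\|g\|_X\le r$. It also follows from \eqref{eq:T-L2} that $B_{fg^*}$ is bounded on $L^2(\RR^d)$ for $f,g\in X$. Its adjoint is $B_{gf^*}$, because $V$ is real and even.

\subsection{Local well-posedness and energy estimate}
The next lemma covers \eqref{eq:v} and \eqref{eq:w} at once.

\begin{lemma}\label{lem:LWP}
Let $c:\RR\to\RR$ be continuous, $s\in\RR$, and $f\in\Sigma$. The problem
\[
  \ii\partial_\tau u=c(\tau)\cH u+F(u),\qquad u(s)=f,
\]
has a unique maximal solution $u\in C(I;\Sigma)\cap C^1(I;L^2)$, and $\|u(\tau)\|_2=\|f\|_2$ on $I$. If $\|u\|_X\le r$ between the times $s$ and $\tau$, then
\begin{equation}\label{eq:energy}
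  \|u(\tau)\|_\Sigma\le\ee^{Kr^2|\tau-s|}\|f\|_\Sigma .
\end{equation}
The norm $\|u\|_X$ is unbounded near any finite endpoint of $I$. If $c=0$, then $I=\RR$ and $|u(\tau)|=|f|$ for all $\tau$.
\end{lemma}

\begin{proof}
Let $\theta(\tau)=\int_s^\tau c$. Since $\Sigma\subset D(\cH)$, the problem is equivalent to the following ordinary differential equation in $\Sigma$ for $q=\ee^{\ii\theta\cH}u$:
\begin{equation}\label{eq:ODE}
  \ii\partial_\tau q=\ee^{\ii\theta\cH}F\bigl(\ee^{-\ii\theta\cH}q\bigr),\qquad q(s)=f .
\end{equation}
The group $\ee^{\ii\theta\cH}$ is unitary and strongly continuous on $\Sigma$. So the right side is continuous in $(\tau,q)$ and Lipschitz in $q$ on bounded sets, uniformly in $\tau$. Picard's theorem gives a unique maximal solution $q\in C^1(I;\Sigma)$, which continues as long as $\|q\|_\Sigma=\|u\|_\Sigma$ stays bounded. By \eqref{eq:F}, $\|\partial_\tau q\|_\Sigma\le K\|u\|_X^2\|q\|_\Sigma$. Gr\"onwall's inequality then gives \eqref{eq:energy}, and with it the assertion about endpoints.

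For every $x$, the number
\[
  \langle u(x),F(u)(x)\rangle_\fh=\int V(x-z)\Bigl(|u|^2(z)\,|u|^2(x)-\bigl|\langle u(z),u(x)\rangle_\fh\bigr|^2\Bigr)\dd z
\]
is real. As $\cH$ is self-adjoint, $\|u\|_2$ is conserved. If $c=0$, then $u\in C^1(I;\Sigma)$, and $\partial_\tau|u|^2=2\operatorname{Im}\langle u,F(u)\rangle_\fh=0$ at every $x$. In that case $\|u\|_X$ is constant, so $I=\RR$.
\end{proof}

\section{Error and decay estimates}\label{sec:decay}
Let $\epsilon_0=\|\kappa_0\|_\Sigma>0$. Let $w$ be the solution of \eqref{eq:w} with $w(0)=\kappa_0$, and let $[0,\tau_*)$ be its forward interval of existence. For $b\in[0,\tau_*)$, denote by $v_b$ the solution of \eqref{eq:v} with $v_b(b)=w(b)$. By Lemma~\ref{lem:LWP}, $v_b$ is global and
\begin{equation}\label{eq:modulus}
  |v_b(\tau)|=|w(b)|\qquad\text{for all }\tau\in\RR .
\end{equation}

\begin{lemma}[Comparison]\label{lem:comparison}
Assume that $\|w\|_X\le r$ on $[0,b]$ and that $L:=Kr^2\le\beta/2$. Then
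\begin{equation}\label{eq:comparison}
  \|w(a)-v_b(a)\|_2\le4\epsilon_0\ee^{-(1-L)a},\qquad 0\le a\le b .
\end{equation}
If in addition $b\le a+1$, then, with a constant $C_1=C_1(d)$,
\begin{equation}\label{eq:increment}
  \|w(b)\|_X\le\|w(a)\|_X+C_1\epsilon_0\ee^{-\beta a/2}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $L\le1/4$, and that $\|v_b\|_X\le r$ at all times by \eqref{eq:modulus}. On $[0,b]$, \eqref{eq:energy} gives $\|\cH w(\tau)\|_2\le\|w(\tau)\|_\Sigma\le\epsilon_0\ee^{L\tau}$. Subtracting \eqref{eq:v} from \eqref{eq:w}, and using \eqref{eq:F} and $\sech\tau\le2\ee^{-\tau}$, we get
\[
  \|\partial_\tau(w-v_b)\|_2\le2\epsilon_0\ee^{-(1-L)\tau}+L\|w-v_b\|_2 .
\]
Since $w-v_b$ vanishes at time $b$, Gr\"onwall's inequality yields
\[
  \|w(a)-v_b(a)\|_2\le2\epsilon_0\int_a^b\ee^{L(\tau-a)}\ee^{-(1-L)\tau}\,\dd\tau
  \le\frac{2\epsilon_0}{1-2L}\,\ee^{-(1-L)a}.
\]
This proves \eqref{eq:comparison}.

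Now let $b\le a+1$. Applying \eqref{eq:energy} to $v_b$ gives $\|v_b(a)\|_\Sigma\le\ee^{L}\|w(b)\|_\Sigma\le\epsilon_0\ee^{L(a+2)}$, and hence $\|w(a)-v_b(a)\|_\Sigma\le3\epsilon_0\ee^{La}$. By \eqref{eq:interp} and \eqref{eq:comparison},
\[
  \|w(a)-v_b(a)\|_X\lesssim\epsilon_0\,\ee^{-\beta(1-L)a}\,\ee^{(1-\beta)La}
  =\epsilon_0\ee^{-(\beta-L)a}\le\epsilon_0\ee^{-\beta a/2}.
\]
Since $\|v_b(a)\|_X=\|w(b)\|_X$ by \eqref{eq:modulus}, we obtain \eqref{eq:increment}.
\end{proof}

\begin{proposition}\label{prop:bootstrap}
There is a constant $C_0=C_0(d)$ with the following property. If $K(2C_0\epsilon_0)^2\le\beta/2$, then $\tau_*=\infty$ and $\|w(\tau)\|_X\le C_0\epsilon_0$ for all $\tau\ge0$.
\end{proposition}

\begin{proof}
By \eqref{eq:interp}, $\|\kappa_0\|_X\le C_2\epsilon_0$ with $C_2=C_2(d)$. Set $C_0:=C_2+C_1\sum_{n\ge0}\ee^{-\beta n/2}$. Suppose that $\|w\|_X\le2C_0\epsilon_0$ on $[0,\tau]$. Adding \eqref{eq:increment} over the intervals $[0,1],[1,2],\dots,[\lfloor\tau\rfloor,\tau]$ gives $\|w(\tau)\|_X\le C_0\epsilon_0$. Since $\|w\|_X$ is continuous, this bound holds on all of $[0,\tau_*)$. Lemma~\ref{lem:LWP} then forces $\tau_*=\infty$.
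\end{proof}

\section{Modified scattering}\label{sec:scattering}

\subsection{Proof of Theorem~\texorpdfstring{\ref{thm:half}}{\ref*{thm:half}}}
\begin{proof}
We may assume that $\kappa_0\ne0$ and that Proposition~\ref{prop:bootstrap} applies. Put $r=C_0\epsilon_0$ and $L=Kr^2\le\beta/2$. The claims about $w$ follow from that proposition and Lemma~\ref{lem:LWP}, and \eqref{eq:comparison} holds for all $0\le a\le b<\infty$.

Let $0\le\tau\le b\le b'$. Both $v_b$ and $v_{b'}$ solve \eqref{eq:v} in the ball $\{\|f\|_X\le r\}$, and $v_b(b)=w(b)$. By \eqref{eq:F}, Gr\"onwall's inequality, and \eqref{eq:comparison},
\[
  \|v_b(\tau)-v_{b'}(\tau)\|_2\le\ee^{L(b-\tau)}\|w(b)-v_{b'}(b)\|_2\le4\epsilon_0\ee^{-(1-2L)b}.
\]
Thus, as $b\to\infty$, $v_b$ converges in $L^2$ to a limit $v$, uniformly on bounded time intervals.

The ball $\{\|f\|_X\le r\}$ is closed in $L^2$, and $F$ is Lipschitz on it for the $L^2$ norm. So $\|v(\tau)\|_X\le r$, and we may pass to the limit in $v_b(\tau)=v_b(0)-\ii\int_0^\tau F(v_b)$. Hence $v\in C^1([0,\infty);L^2)$ solves \eqref{eq:v}. By \eqref{eq:modulus}, $|v(\tau)|$ is the $L^2$ limit of $|w(b)|$. It is therefore independent of $\tau$ and has $L^2$ norm $\|\kappa_0\|_2$. Letting $b\to\infty$ in \eqref{eq:comparison} gives the estimate for $w-v$.
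\end{proof}

\subsection{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{\ref*{thm:main}}}\label{sec:proof-main}
\begin{proof}
Take $\kappa_0=\gamma_0^{1/2}$. Then $\epsilon=\|\langle\nabla\rangle^\sigma\kappa_0\|_2^2+\|\langle x\rangle^\sigma\kappa_0\|_2^2\simeq\epsilon_0^2$ by \eqref{eq:equiv}. For $\epsilon_*$ small, Theorem~\ref{thm:half} provides $w$, $v$, and $L\le C_*\epsilon$ with $C_*=C_*(d)$. We decrease $\epsilon_*$ so that $C_*\epsilon_*\le1/4$.

\emph{Existence and decay.} Let $t=\sinh\tau$ and $\theta=\arctan t=\int_0^\tau\sech$. Define
\[
  \kappa(t):=\cL_tw(\tau),\qquad
  \lambda(t):=\ee^{-\ii t\Delta/2}\kappa(t)=\ee^{\ii\theta\cH}w(\tau),
\]
where the last equality is \eqref{eq:lens}. Up to the change of time, $\lambda$ is the solution $q$ of \eqref{eq:ODE}, and $\dd\tau/\dd t=\langle t\rangle^{-1}$. Hence $\lambda\in C^1([0,\infty);\Sigma)$, and \eqref{eq:lens} gives
\[
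  \ii\partial_t\lambda=\langle t\rangle^{-1}\ee^{\ii\theta\cH}F(w)=\ee^{-\ii t\Delta/2}F(\kappa).
\]
Since $\sigma\ge2$, it follows that $\kappa\in C^1([0,\infty);L^2)$ solves \eqref{eq:kappa}. Moreover,
\[
  \langle\nabla\rangle^\sigma\kappa=\ee^{\ii t\Delta/2}\langle\nabla\rangle^\sigma\lambda
  \qquad\text{and}\qquad
  |\mathrm J(t)|^\sigma\kappa=\ee^{\ii t\Delta/2}|x|^\sigma\lambda
\]
are continuous in $L^2$. Thus $\gamma:=\kappa\kappa^*\ge0$ has all the regularity stated in (i), and $\gamma(0)=\gamma_0$. It solves \eqref{eq:HF} in $\fS^1$, because $\ii\partial_t\gamma=(\ii\partial_t\kappa)\kappa^*-\kappa(\ii\partial_t\kappa)^*$ and $-\frac12\Delta+B_\gamma$ is self-adjoint. Its density is $\rho_\gamma(t,x)=\langle t\rangle^{-d}|w|^2(\tau,x/\langle t\rangle)$, so
\[
  \|\rho_\gamma(t)\|_{L^p}=\langle t\rangle^{-d(1-1/p)}\|w(\tau)\|_{2p}^2
  \le\langle t\rangle^{-d(1-1/p)}\|w(\tau)\|_X^2 .
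\]
This proves (ii).

\emph{Scattering.} For $s\ge0$, set
\[
  \nu(s):=\ee^{\ii\pi\cH/2}v(s+\log2),\qquad \Gamma(s):=\nu(s)\nu(s)^*\ge0 .
\]
Then $\Gamma\in C^1([0,\infty);\fS^1)$ and $\Tr\Gamma(s)=\|\kappa_0\|_2^2=\Tr\gamma_0$. By Lemma~\ref{lem:lens}, $G(s)=\mathfrak F(\Gamma(s))$ equals $vv^*$ at time $s+\log2$. So $\rho_{G(s)}=|v(0)|^2\in L^1\cap L^\infty$. Since $B_G$ is bounded and self-adjoint, \eqref{eq:v} shows that $G$ solves \eqref{eq:res} in $\fS^1$.

Let $t=\sinh\tau\ge1$. We have
\[
  0\le\frac\pi2-\theta=\int_\tau^\infty\sech\le2\ee^{-\tau},\qquad
  0\le\tau-\log2t=\log\frac{1+\sqrt{1+t^{-2}}}2\le t^{-2},
\]
and $\|\partial_\tau v\|_2=\|F(v)\|_2\lesssim\epsilon_0$ by \eqref{eq:F}. The spectral theorem and Theorem~\ref{thm:half} now give
\begin{align*}
  \|\lambda(t)-\nu(\log t)\|_2
  &=\bigl\|\ee^{-\ii(\pi/2-\theta)\cH}w(\tau)-v(\log2t)\bigr\|_2\\
  &\le\Bigl(\frac\pi2-\theta\Bigr)\|\cH w(\tau)\|_2+\|w(\tau)-v(\tau)\|_2+\|v(\tau)-v(\log2t)\|_2\\
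  &\lesssim\epsilon_0\ee^{-(1-L)\tau}+\epsilon_0t^{-2}\lesssim\epsilon_0t^{-1+L}.
\end{align*}
The left side of \eqref{eq:scattering} equals
\[
  \|\lambda(t)\lambda(t)^*-\nu(\log t)\nu(\log t)^*\|_{\fS^1}
  \le2\|\kappa_0\|_2\,\|\lambda(t)-\nu(\log t)\|_2\lesssim\epsilon\,t^{-1+L},
\]
which proves (iii).

\emph{Uniqueness.} Let $A,A'\in\fS^{\sigma,1}$. The polar decomposition of $\langle\nabla\rangle^\sigma A\langle\nabla\rangle^\sigma$ gives $A=fg^*$ with $\|f\|_{H^\sigma}^2=\|g\|_{H^\sigma}^2=\|A\|_{\fS^{\sigma,1}}$. Write $A'=hk^*$ in the same way. Then
\[
  [B_A,A']=\cT(f,g,h)\,k^*-h\,\cT(g,f,k)^*,
\]
so \eqref{eq:T-tame} and \eqref{eq:interp} imply $\|[B_A,A']\|_{\fS^{\sigma,1}}\lesssim\|A\|_{\fS^{\sigma,1}}\|A'\|_{\fS^{\sigma,1}}$. This expression is bilinear in $(A,A')$, and conjugation by $\ee^{\ii t\Delta/2}$ is an isometry of $\fS^{\sigma,1}$. By Duhamel's formula, two solutions $\gamma,\tilde\gamma\in C([0,T];\fS^{\sigma,1})$ with the same initial datum satisfy
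\[
  \|\gamma(t)-\tilde\gamma(t)\|_{\fS^{\sigma,1}}
  \lesssim\int_0^t\bigl(\|\gamma\|_{\fS^{\sigma,1}}+\|\tilde\gamma\|_{\fS^{\sigma,1}}\bigr)\|\gamma-\tilde\gamma\|_{\fS^{\sigma,1}}\,\dd s .
\]
Gr\"onwall's inequality gives $\gamma=\tilde\gamma$, which completes the proof of (i).
\end{proof}

\end{document}
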